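\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\i{{\rm i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Minimal periods of the two-dimensional Navier--Stokes equations: the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every non-constant periodic orbit of the 2D Navier--Stokes equations on the torus, with a time-independent force of Grashof number $G$, has period at least
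$$
cG^{-7/5}.
$$
This is optimal: for every large $G$ there is a smooth force, of Grashof number at most $G$, that sustains a travelling wave with period at most $CG^{-7/5}$. The lower bound given by the theory of Lipschitz evolution equations (Robinson \& Vidal-L\'opez, J.\ Diff.\ Eq.\ 220 (2006), 396--406) is $cG^{-2}(1+\log G)^{-1}$.
\end{abstract}

\section{Introduction}

A Lipschitz vector field cannot produce arbitrarily fast oscillations. Yorke (1969) made this precise by showing that if $f:\R^n\to\R^n$ has Lipschitz constant $L$ then no non-constant periodic solution of $\dot x=f(x)$ has period less than $2\pi/L$. Busenberg et al.\ (1986) obtained the same bound in Hilbert spaces from Wirtinger's inequality. Uniform rotation of the plane shows that it cannot be improved.

Kukavica (1994) took up the corresponding question for the Navier--Stokes equations
\begin{equation}\label{NS}
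u_t-\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad\dv u=0,
\end{equation}
and showed that a steady force cannot sustain orbits of arbitrarily small period. We consider (\ref{NS}) on $\T^2$, where $\T=\R/2\pi\Z$. The velocity and the force have zero spatial mean, and $f$ is divergence free and independent of time. In these units the Grashof number is $G=\|f\|_{L^2}$.

Kukavica's work led Robinson \& Vidal-L\'opez (2006, 2012) to a version of Yorke's theorem for $\dot u=-Au+f(u)$: if $f$ has Lipschitz constant $L$ on $D(A^\alpha)$ then periods are at least $K_\alpha L^{-1/(1-\alpha)}$. (For further developments see \'Cwiszewski \& Klinikowski, 2020.) Their main example was (\ref{NS}), for which they found
\begin{equation}\label{old}
T\ge cG^{-2}(1+\log G)^{-1}.
\end{equation}
Bounds of this kind tell us which sampling intervals avoid the short periodic orbits that obstruct time-delay embeddings of the attractor (Robinson, 2005). As far as we know (\ref{old}) has not been improved, and no examples have been given to test it.

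In this paper we find the true size of the shortest period. Let $T_*(G)$ be the infimum of the periods of non-constant periodic solutions of (\ref{NS}), over all forces with $\|f\|_{L^2}\le G$. We prove that
\begin{equation}\label{new}
cG^{-7/5}\le T_*(G)\le CG^{-7/5}
\end{equation}
for all large $G$. The lower bound holds for every $G>0$.

The exponent can be explained as follows. A shear layer of width $1/k$ becomes unstable, to waves of length comparable to $1/k$, when the velocity jump across it is of order $k$. The force that maintains it has $L^2$ norm of order $k^{5/2}$, so we can afford $k\sim G^{2/5}$. A large-scale stream of speed $G$ carries these waves past a fixed point with frequency $Gk\sim G^{7/5}$. An unstable vortex of radius $1/k$ would be cheaper, costing only $k^2$, and would suggest the exponent $3/2$. However, the force cannot hold such a vortex still in a fast stream. The heart of the lower bound is a quantitative version of this last statement.

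Non-constant periodic orbits of steadily forced flows have been constructed by van den Berg et al.\ (2021), Arioli \& Koch (2021) and Bian et al.\ (2025), among others, and rescaled unstable flows are the usual source of lower bounds on the dimension of the attractor (Liu, 1993; Kostianko et al., 2025). Our example combines a rescaling of this kind with the viscous instability of a vortex sheet, found by Tatsumi \& Gotoh (1960) and Drazin (1961).

In Section \ref{averages} we split a periodic orbit into its time average and a fluctuation, which leads quickly to $T\ge cG^{-3/2}$. We prove the lower bound in (\ref{new}) in Section \ref{lower} (Theorem \ref{Main}) and the upper bound in Section \ref{waves} (Theorem \ref{Sharp}). Section \ref{applications} treats the eigenvalues of steady states, and the limit of vanishing viscosity with a fixed force.

\section{Time averages of periodic orbits}\label{averages}

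We begin with a short argument that already improves on (\ref{old}) and supplies the estimates needed later. We write $\|\cdot\|$ for the norm in $L^2(\T^2)$ and $\|\cdot\|_B$ for the norm in $L^2(B)$. The letters $c$ and $C$ denote positive absolute constants, and $\Pi$ is the Leray projector. For $T$-periodic functions we set
$$
\sigma=\frac{2\pi}{T},\qquad\av{g}=\frac1T\int_0^Tg(t)\,\d t,\qquad
\tn{g}=\av{\|g\|^2}^{1/2},\qquad\tn{g}_B=\av{\|g\|_B^2}^{1/2}.
$$
Wirtinger's inequality, which follows by expanding in a Fourier series in time, says that
\begin{equation}\label{Wirt}
\sigma\tn{g}_B\le\tn{g_t}_B\qquad\mbox{whenever}\quad\av{g}=0,
\end{equation}
for any open $B\subset\T^2$. For functions with zero spatial mean we will use $\|\nabla^2g\|=\|\Delta g\|$, the Poincar\'e inequality $\|g\|\le\|\nabla g\|$, and the inequalities of Agmon and Ladyzhenskaya in the form
\begin{equation}\label{Agmon}
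\|g\|_{L^\infty}+\|\nabla g\|\le C\|g\|^{1/2}\|\Delta g\|^{1/2},\qquad
\|g\|_{L^4}\le C\|g\|^{1/2}\|\nabla g\|^{1/2}.
\end{equation}

Let $u$ be a non-constant $T$-periodic solution of (\ref{NS}). By the standard theory (Constantin \& Foias, 1988), $u\in C(\R;H^1)\cap L^2_{\rm loc}(\R;H^2)$, $u_t\in L^2_{\rm loc}(\R;L^2)$, and
$$
\frac{\d}{\d t}\|\nabla u\|^2+\|\Delta u\|^2\le G^2.
$$
Periodicity then gives $\sup_t\|\nabla u\|\le G$ and $\tn{\Delta u}\le G$. Put
$$
U=\av{u},\qquad v=u-U,\qquad\Omega=\curl U,\qquad w=\curl v,\qquad D=\tn{\Delta v}>0.
$$
Since $\|\nabla\Omega\|=\|\Delta U\|$, we have
\begin{equation}\label{apriori}
\|\nabla\Omega\|^2+D^2\le G^2,\qquad\sup_t\|\nabla v\|\le2G.
\end{equation}
The embedding of $H^2$ into $W^{1,4}$ and $C^{0,1/2}$ provides an absolute constant $C_0\ge1$ such that
\begin{equation}\label{Ubounds}
\|U\|_{L^\infty}\le C_0G,\qquad\|\nabla U\|_{L^4}\le C_0G,\qquad|U(x)-U(y)|\le C_0G|x-y|^{1/2}.
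\end{equation}

\begin{lemma}\label{equations}
The mean flow and the fluctuation satisfy
\begin{gather}
U\cdot\nabla\Omega=\dv F,\qquad F=\nabla\Omega+(f_2,-f_1)-\av{wv},\label{mean}\\
D^2=-\Big\langle\int_{\T^2}w\,v\cdot\nabla\Omega\,\d x\Big\rangle,\label{production}\\
v_t+(U\cdot\nabla)v=E,\qquad\mbox{where}\quad\tn{E}\le D+\tn{(v\cdot\nabla)U}+\tn{(v\cdot\nabla)v}.\label{transport}
\end{gather}
\end{lemma}

\begin{proof}
The vorticity equation
$$
w_t-\Delta(\Omega+w)+(U+v)\cdot\nabla(\Omega+w)=\curl f
$$
holds in $L^2(0,T;H^{-1})$, and its time average is (\ref{mean}). Now pair it with $w$ and average in time. The term $w_t$ contributes nothing by periodicity, nor does $u\cdot\nabla w$ since $\dv u=0$, nor do the time-independent terms since $\av{w}=0$. What remains is (\ref{production}).

The fields $(U\cdot\nabla)v$ and $(v\cdot\nabla)U$ have zero spatial mean and the same divergence, namely $\sum_{i,j}\partial_iU_j\,\partial_jv_i$. So they have the same image under $I-\Pi$. Subtracting from (\ref{NS}) its time average, we therefore obtain $v_t+(U\cdot\nabla)v=E$ with
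$$
E=\Delta v+(I-2\Pi)[(v\cdot\nabla)U]-\Pi\big[(v\cdot\nabla)v-\av{(v\cdot\nabla)v}\big].
$$
The bound on $E$ follows because $I-2\Pi$ is an isometry.
\end{proof}

The natural length in the problem is
$$
r=G/\sigma,
$$
which is comparable to the distance that a particle of speed $G$ covers in one period.

\begin{proposition}\label{first}
We have
\begin{equation}\label{vbounds}
\tn{v}\le Cr^2D,\qquad\av{\|v\|_{L^\infty}^2}^{1/2}+\tn{\nabla v}\le CrD,\qquad\tn{v_t}\le CGrD,
\end{equation}
and
\begin{equation}\label{threehalves}
Gr^2\ge c.
\end{equation}
In particular $T\ge cG^{-3/2}$.
\end{proposition}

\begin{proof}
Let $M=\tn{v}^{1/2}D^{1/2}$, so that $0<M\le D$. By (\ref{Agmon}),
$$
\av{\|v\|_{L^\infty}^2}^{1/2}+\tn{\nabla v}\le CM,
$$
and then (\ref{production}) gives $D^2\le CGM^2$. It follows that $G\ge c$, and hence that $D\le CGM$. Now (\ref{Wirt}), (\ref{apriori}), (\ref{Ubounds}) and (\ref{transport}) yield
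$$
\sigma\tn{v}\le\tn{v_t}\le C_0G\tn{\nabla v}+D+3G\av{\|v\|_{L^\infty}^2}^{1/2}\le CGM.
$$
Therefore $M^2=\tn{v}D\le CrMD$, i.e.\ $M\le CrD$. This proves (\ref{vbounds}), and $D^2\le CGM^2\le CGr^2D^2$ is (\ref{threehalves}).
\end{proof}

\section{The lower bound on the period}\label{lower}

The argument above would be sharp if $\nabla\Omega$ could concentrate in a disc of radius $r$ in which $|U|\sim G$. So far we have not used (\ref{mean}), and the next lemma shows that this equation prevents such concentration. A variation of $\Omega$ across a thin stream tube persists along the whole tube, which gains us a factor $\ell/\Lambda$ over the Poincar\'e inequality. That vorticity is nearly constant on fast streamlines is a classical principle (e.g.\ Batchelor, 1956), and the coordinates used in the proof are those of von Mises.

\begin{lemma}\label{tube}
Let $0<\ell\le\Lambda$, and let $B$ and $B'$ be the discs in $\R^2$ with centre $x_0$ and radii $\ell$ and $6\Lambda$. Suppose that $U$ is continuous and divergence free in $B'$, with
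$$
V:=|U(x_0)|>0\qquad\mbox{and}\qquad|U-U(x_0)|\le V/10\quad\mbox{in }B'.
$$
If $\Omega\in H^1(B')$ satisfies $U\cdot\nabla\Omega=\dv F$ with $F\in L^2(B')$, then there is a constant $\bar m$ such that
$$
\|\Omega-\bar m\|_B^2\le C\left(\frac{\ell^3}{\Lambda}\|\nabla\Omega\|_{B'}^2+\frac{\Lambda}{\ell V^2}\|F\|_{B'}^2\right).
$$
\end{lemma}

\begin{proof}
We may assume that $x_0=0$ and $U(0)=(V,0)$. Write $U=(\partial_2\Psi,-\partial_1\Psi)$ with $\Psi(0)=0$, and introduce the coordinates
$$
(s,y)=\Phi(x)=(x_1,\Psi(x)/V).
$$
The derivative of $\Phi$ is within $1/10$ of the identity. So $\Phi$ is a bi-Lipschitz $C^1$ diffeomorphism of $B'$ onto its image, and this image contains the disc of radius $5\Lambda$ about the origin. With $I=(-2\ell,2\ell)$ we have
$$
\Phi(B)\subset I\times I\subset\Sigma:=(-2\ell,2\ell+\Lambda)\times(-3\ell,3\ell)\subset\Phi(B').
$$

Let $\theta=\Omega\circ\Phi^{-1}$. Then $U\cdot\nabla\Omega=U_1(\partial_s\theta)\circ\Phi$ and $\d s\,\d y=(U_1/V)\,\d x$. Testing the equation with $g\circ\Phi$ shows that
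\begin{equation}\label{flat}
\left|\int_\Sigma g\,\partial_s\theta\,\d s\,\d y\right|\le N\|\nabla g\|_\Sigma\qquad\mbox{for all }g\in H^1_0(\Sigma),
\end{equation}
where $N=C\|F\|_{B'}/V$. Also $J:=\|\nabla\theta\|_\Sigma\le C\|\nabla\Omega\|_{B'}$.

Choose $\chi\in C_c^\infty(-3\ell,3\ell)$ with $0\le\chi\le1$, $\chi=1$ on $I$, and $|\chi'|\le C/\ell$. Define
$$
m(s)=\frac{\int\chi(y)\theta(s,y)\,\d y}{\int\chi(y)\,\d y},\qquad\theta^\circ=\theta-m,\qquad q(s)=\int\chi(y)\theta^\circ(s,y)^2\,\d y.
$$
We have $\|\nabla\theta^\circ\|_\Sigma\le CJ$, and $\|\theta^\circ\|_\Sigma\le C\ell J$ by the Poincar\'e inequality in $y$. Since $\int\chi\theta^\circ\,\d y=0$, we also have $q'=2\int\chi\theta^\circ\partial_s\theta\,\d y$.

Let $\rho(s)$ vanish at $-2\ell$ and at $2\ell+\Lambda$, equal $1$ at $2\ell$, and be linear on the two intervals in between. The function $g=\rho\chi\theta^\circ$ satisfies $\|\nabla g\|_\Sigma\le CJ$, so (\ref{flat}) gives $|\int\rho'q\,\d s|=|\int\rho q'\,\d s|\le CNJ$. Thus
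\begin{equation}\label{across}
\int_Iq\,\d s\le\frac{4\ell}{\Lambda}\int_{2\ell}^{2\ell+\Lambda}q\,\d s+C\ell NJ\le C\left(\frac{\ell^3}{\Lambda}J^2+\ell NJ\right).
\end{equation}

Next let $\bar m$ be the average of $m$ over $I$, and take
$$
g(s,y)=\chi(y)\int_{-2\ell}^s(m(s')-\bar m)\,\d s'\quad\mbox{for }s\in I,
$$
extended by zero to $\Sigma$. Then $\|\nabla g\|_\Sigma\le C\ell^{1/2}\|m-\bar m\|_I$. After an integration by parts the left-hand side of (\ref{flat}) equals $\|m-\bar m\|_I^2\int\chi\,\d y$, and so
\begin{equation}\label{along}
\ell\|m-\bar m\|_I^2\le CN^2.
\end{equation}

Combining (\ref{across}) and (\ref{along}), and using $\ell\le\Lambda$, we obtain
$$
\|\theta-\bar m\|_{I\times I}^2\le C\left(\frac{\ell^3}{\Lambda}J^2+\ell NJ+N^2\right)\le C\left(\frac{\ell^3}{\Lambda}J^2+\frac{\Lambda}{\ell}N^2\right).
$$
The result follows on returning to the original coordinates.
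\end{proof}

We will also use the Sobolev inequalities on a disc $B$ of radius $\ell$, in the scale-invariant form
\begin{equation}\label{disc}
\ell\|\nabla g\|_B+\ell\|g\|_{L^\infty(B)}\le C_1\big(\|g\|_B+\ell^2\|\nabla^2g\|_B\big),
\end{equation}
where $C_1\ge1$ is an absolute constant. We are now ready for the lower bound.

\begin{theorem}\label{Main}
There is an absolute constant $c>0$ such that, for every divergence-free $f\in L^2(\T^2)$ with zero mean, every non-constant periodic orbit of {\rm(\ref{NS})} with zero mean has period
$$
T\ge cG^{-7/5},\qquad G=\|f\|.
$$
\end{theorem}

\begin{proof}
Set
$$
\kappa=Gr^{5/2}=G^{7/2}\sigma^{-5/2}.
$$
We have to bound $\kappa$ below by an absolute constant, so we suppose that $\kappa$ is small and look for a contradiction. By (\ref{threehalves}) we have $r^{1/2}\le C\kappa$, so $r$ is also small. None of the constants below depends on $\kappa$.

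\medskip\noindent\emph{Step 1: bounds on $E$ and $F$.}
Since $\frac{\d}{\d t}\|\nabla v\|^2=-2(v_t,\Delta v)$ and $TG=2\pi r$, it follows from (\ref{vbounds}) that
$$
\sup_t\|\nabla v\|^2\le\tn{\nabla v}^2+2T\tn{v_t}D\le Cr^2D^2.
$$
Using (\ref{vbounds}) again, and $D\le G$, we get
$$
\tn{(v\cdot\nabla)v}+\|\av{wv}\|\le Cr^2D^2\le CGr^2D.
$$
By (\ref{Agmon}), (\ref{Ubounds}) and (\ref{vbounds}),
$$
\tn{(v\cdot\nabla)U}\le CG\tn{v}^{1/2}\tn{\nabla v}^{1/2}\le CGr^{3/2}D.
$$
As $1\le CGr^2$ and $r\le1$, we conclude that
\begin{equation}\label{EF}
\tn{E}\le CGr^{3/2}D\qquad\mbox{and}\qquad\|F\|\le CG^2r^2.
\end{equation}

\medskip\noindent\emph{Step 2: a covering adapted to the mean flow.}
Let $K=4C_1$ and
$$
\ell(x)=\max\{r^{5/4},\,K|U(x)|/\sigma\}.
$$
By (\ref{Ubounds}) we have $\ell\le KC_0r$. Moreover, if $|x-y|\le KC_0r$ then
$$
|\ell(x)-\ell(y)|\le(KC_0r)^{3/2}\le\tfrac12r^{5/4},
$$
so that $\ell(x)/\ell(y)\in[2/3,3/2]$.

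Choose a maximal family of points $x_j$ for which the discs $B(x_j,\ell_j/4)$, $\ell_j=\ell(x_j)$, are disjoint, and let $B_j=B(x_j,\ell_j)$. By maximality the discs $B(x_j,3\ell_j/4)$ cover $\T^2$. If $x\in B_j$ then $\ell_j$ is comparable to $\ell(x)$ and $B(x_j,\ell_j/4)\subset B(x,2\ell(x))$, so no point lies in more than $C$ of the $B_j$. Hence there is a partition of unity $\chi_j\in C_c^\infty(B_j)$ with $0\le\chi_j\le1$ and $|\nabla\chi_j|\le C/\ell_j$. Note that
\begin{equation}\label{slow}
|U|\le2\sigma\ell_j/K\qquad\mbox{in }B_j.
\end{equation}

\medskip\noindent\emph{Step 3: the mean vorticity is almost constant on each disc.}
We claim that there are constants $m_j$ such that
\begin{equation}\label{Reynolds}
\ell_j\|\Omega-m_j\|_{B_j}\le C\kappa.
\end{equation}
If $\ell_j=r^{5/4}$ then the Poincar\'e inequality bounds the left-hand side by $C\ell_j^2G=C\kappa$.

Otherwise write $V=|U(x_j)|=RG$. Then $\ell_j=KRr$ and $r^{1/4}/K\le R\le C_0$. Take
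$$
\Lambda=\frac{R^2}{600C_0^2}.
$$
The disc $B(x_j,6\Lambda)$ has radius at most $1/100$, and in this disc $|U-U(x_j)|\le V/10$ by (\ref{Ubounds}). Also $\Lambda/\ell_j\ge cr^{-3/4}\ge1$. So we can apply Lemma \ref{tube}, and with (\ref{apriori}) and (\ref{EF}) this gives
$$
\ell_j^2\|\Omega-m_j\|_{B_j}^2\le C\left(\frac{\ell_j^5}{\Lambda}G^2+\frac{\ell_j\Lambda}{V^2}G^4r^4\right)\le C(R^3+R)G^2r^5\le C\kappa^2.
$$

\medskip\noindent\emph{Step 4: the fluctuation lives at scales no larger than $\ell_j$.}
Apply Wirtinger's inequality on $B_j$. By (\ref{transport}), (\ref{slow}) and (\ref{disc}),
\begin{align*}
\sigma\tn{v}_{B_j}\le\tn{v_t}_{B_j}&\le\frac{2\sigma\ell_j}{K}\tn{\nabla v}_{B_j}+\tn{E}_{B_j}\\
&\le\frac\sigma2\big(\tn{v}_{B_j}+\ell_j^2\tn{\nabla^2v}_{B_j}\big)+\tn{E}_{B_j}.
\end{align*}
Since $\ell_j^2\ge r^{5/2}$ it follows that
$$
\ell_j^{-2}\tn{v}_{B_j}\le\tn{\nabla^2v}_{B_j}+2\sigma^{-1}r^{-5/2}\tn{E}_{B_j}.
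$$
Now $\sigma^{-1}r^{-5/2}\tn{E}\le CD$ by (\ref{EF}). So if we set
$$
Z_j(t)=\ell_j^{-2}\|v(t)\|_{B_j}+\|\nabla^2v(t)\|_{B_j},
$$
the bounded overlap of the discs yields
\begin{equation}\label{Z}
\sum_j\av{Z_j^2}\le CD^2.
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
By (\ref{disc}) we have $\|v\|_{L^\infty(B_j)}\le C\ell_jZ_j$ and $\|\nabla(\chi_jw)\|\le CZ_j$. Since $\dv v=0$, an integration by parts and (\ref{Reynolds}) give, for almost every $t$,
$$
\left|\int\chi_jw\,v\cdot\nabla\Omega\,\d x\right|=\left|\int(\Omega-m_j)\,v\cdot\nabla(\chi_jw)\,\d x\right|\le C\kappa Z_j^2.
$$
Sum over $j$ and average in time. From (\ref{production}) and (\ref{Z}) we obtain
$$
D^2\le C\kappa D^2,
$$
which is impossible for small $\kappa$ because $D>0$.
\end{proof}

The periodic boundary conditions are essential to this proof, since they lie behind (\ref{apriori}) and (\ref{production}). It does not apply to no-slip boundary conditions, for which we do not know the sharp exponent.

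\section{Travelling waves on thin shear layers}\label{waves}

We now construct orbits that attain the bound of Theorem \ref{Main}. They bifurcate from a shear flow containing a layer of width $1/k$, where $k$ is a large integer. We first magnify by a factor $k$, and work with coordinates $(x,y)$ on $\T\times\T_k$, where $\T_k=\R/2\pi k\Z$ is identified with $[-\pi k,\pi k)$.

Let $\nabla^\perp=(-\partial_y,\partial_x)$. The field $(P(y),0)+(\nabla^\perp\phi)(x-\gamma t,y)$ solves the Navier--Stokes equations with force $(-P'',0)$ if and only if
\begin{equation}\label{wave}
\M\phi:=\Delta^2\phi-(P-\gamma)\partial_x\Delta\phi+P''\partial_x\phi=\nabla^\perp\phi\cdot\nabla\Delta\phi=:\N(\phi).
\end{equation}
On functions $\varphi(y)\e^{\i nx}$ the operator $\M$ acts as the Orr--Sommerfeld operator
$$
\M_n\varphi=\Delta_n^2\varphi-\i n\big[(P-\gamma)\Delta_n\varphi-P''\varphi\big],\qquad\Delta_n=\partial_y^2-n^2.
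$$
We will consider the equation $\M_n\varphi=d\,\delta_0$, where $d\in\C$ and $\delta_0$ is the Dirac mass at $y=0$. For $\varphi\in H^2$ this means that
\begin{equation}\label{weak}
\int\Delta_n\varphi\,\Delta_ng\,\d y+\i n\int(P-\gamma)(2\varphi'g'+\varphi g''+n^2\varphi g)\,\d y=d\,g(0)
\end{equation}
for all test functions $g$. No derivatives of $P$ appear in (\ref{weak}), so it makes sense for the vortex sheet $P=\lambda\sgn y$ on $\R$.

The critical value $4\sqrt3$ in the next lemma is due to Tatsumi \& Gotoh (1960) and Drazin (1961). (For rigorous results on the related long-wave instability of periodic shear flows see Colombo et al., 2025.) We give the calculation because we also need a non-degeneracy property.

\begin{lemma}\label{sheet}
There are a continuous function $d_0:\R^2\to\C$ and a closed disc $\RR\subset\R^2$, with centre $(4\sqrt3,0)$ and radius at most $1/2$, with the following properties. On $\partial\RR$ the function $d_0$ does not vanish and has non-zero winding number. If $(\lambda,\gamma)\in\RR$, $P=\lambda\sgn y$, and $\varphi\in H^2(\R)$, then
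\begin{enumerate}
\item[{\rm(i)}] for $n\ge2$, $\M_n\varphi=0$ implies that $\varphi=0$;
\item[{\rm(ii)}] if $\M_1\varphi=d\,\delta_0$ and $\varphi\ne0$, then $\varphi(0)\ne0$ and $d=d_0(\lambda,\gamma)\varphi(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First take $n=1$ and any $(\lambda,\gamma)\in\R^2$. Let $\zeta=\varphi''-\varphi$, and let $p_\pm$ be the square roots of $1+\i(\pm\lambda-\gamma)$ with positive real part. On the half-lines $\pm y>0$ we have $\zeta''=p_\pm^2\zeta$, so there
$$
\zeta=(1+p_\pm)\beta_\pm\e^{-p_\pm|y|}
$$
for some $\beta_\pm\in\C$. Since $\varphi=-\frac12\e^{-|y|}*\zeta$,
$$
\varphi(0)=-\tfrac12(\beta_++\beta_-),\qquad\varphi'(0)=-\tfrac12(\beta_+-\beta_-).
$$
Integrating by parts in (\ref{weak}), we find that the jumps of $\zeta$ and $\zeta'$ at the origin satisfy $[\zeta]=-2\i\lambda\varphi(0)$ and $d=[\zeta']-2\i\lambda\varphi'(0)$. These conditions read
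\begin{gather*}
(1+p_+-\i\lambda)\beta_+=(1+p_-+\i\lambda)\beta_-,\\
d=-(p_++1-\i\gamma)\beta_+-(p_-+1-\i\gamma)\beta_-.
\end{gather*}

Define $a,b\in\C$ by $p_\pm=a\pm\i b$. Then ${\rm Re}\,a>0$ and
\begin{equation}\label{ab}
a^2-b^2=1-\i\gamma,\qquad2ab=\lambda.
\end{equation}
The two coefficients in the first condition have sum $2(1+a)\ne0$, so $(\beta_+,\beta_-)=z(1+p_-+\i\lambda,\,1+p_+-\i\lambda)$ for some $z\in\C$. Hence $\varphi(0)=-z(1+a)$ and
$$
d=-z\big[2a+2(a^2+b^2)-2\lambda b+2(1-\i\gamma)(1+a)\big]=-2za\big[(1+a)^2-3b^2\big].
$$
This proves (ii), for all $(\lambda,\gamma)\in\R^2$, with
$$
d_0(\lambda,\gamma)=\frac{2a}{1+a}(1+a+\sqrt3\,b)(1+a-\sqrt3\,b).
$$

When $\gamma=0$ and $\lambda\ge0$ the numbers $a$ and $b$ are real, $b^2=a^2-1$, and $d_0=4a(2-a)$. This vanishes only for $a=2$, $b=\sqrt3$, $\lambda=4\sqrt3$. Differentiating (\ref{ab}) at this point gives
$$
\d(1+a-\sqrt3\,b)=-\tfrac1{14}\big(\sqrt3\,\d\lambda+5\i\,\d\gamma\big),
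$$
which is an isomorphism from $\R^2$ to $\C$. So $d_0$ has winding number $\pm1$ on every sufficiently small circle about $(4\sqrt3,0)$.

Finally, the change of variable $y\mapsto ny$ turns the problem for $\M_n$ into that for $\M_1$ with parameters $(\lambda/n,\gamma/n)$. Since $d_0\ne0$ in a neighbourhood of the segment $[0,2\sqrt3]\times\{0\}$, we obtain (i) if $\RR$ is small enough.
\end{proof}

We need these properties to survive when the sheet is smoothed and placed in a background flow that is very large far from $y=0$. Given $0<\eta\le1/2$, we call a real function $Q\in H^2(\T_k)$ an \emph{$\eta$-layer} if $k\ge1/\eta$ and
\begin{enumerate}
\item[(a)] $|Q|\le2$ on $[-2,2]$, and $\|Q-\sgn\|_{L^2(-1/\eta,1/\eta)}\le\eta$;
\item[(b)] $\|Q''\|_{L^2(I)}\le\eta$ for every interval $I\subset\T_k\setminus(-\frac12,\frac12)$ of length one.
\end{enumerate}
Away from the origin the definition restricts only $Q''$, so $Q$ and $Q'$ may be large. Let $\epsilon_0=\min_{\partial\RR}|d_0|>0$.

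\begin{lemma}\label{layer}
There is an $\eta>0$ such that if $Q$ is an $\eta$-layer, $(\lambda,\gamma)\in\RR$, $P=\lambda Q$, and $\varphi\in H^2(\T_k)$, then
\begin{enumerate}
\item[{\rm(i)}] for $n\ge2$, $\M_n\varphi=0$ implies that $\varphi=0$;
\item[{\rm(ii)}] if $\M_1\varphi=d\,\delta_0$ and $\varphi\ne0$, then $|d-d_0(\lambda,\gamma)\varphi(0)|<\epsilon_0|\varphi(0)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the norm in $L^2(\T_k)$. Suppose that $\M_n\varphi=d\,\delta_0$ with $n\ge1$, where $d=0$ if $n\ge2$. Put
$$
\zeta=\Delta_n\varphi,\qquad Y=\|\varphi'\|_{L^2(-2,2)}+n\|\varphi\|_{L^2(-2,2)},
$$
and note that $\|\zeta\|^2=\|\varphi''\|^2+2n^2\|\varphi'\|^2+n^4\|\varphi\|^2$. We first show that, for all sufficiently small $\eta$,
\begin{equation}\label{local}
|d|\le C\|\zeta\|\le CY.
\end{equation}

Away from the origin $\zeta''-n^2\zeta=\i n[(P-\gamma)\zeta-P''\varphi]$, so $\zeta$ is locally in $H^2$ there. Fix a smooth $\xi$, $0\le\xi\le1$, that vanishes near $[-\frac12,\frac12]$ and equals $1$ outside $[-1,1]$. Multiply by $\xi^2\bar\zeta$, integrate, and take real parts. The term containing $P-\gamma$ drops out, leaving
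$$
\|(\xi\zeta)'\|^2+n^2\|\xi\zeta\|^2\le\|\xi'\zeta\|^2+n\|\xi P''\varphi\|\,\|\zeta\|.
$$
By (b) and the embedding $H^1(I)\subset L^\infty(I)$ on unit intervals,
$$
n\|\xi P''\varphi\|\le C\eta n(\|\varphi\|+\|\varphi'\|)\le C\eta\|\zeta\|.
$$
So for small $\eta$ we have $\|\zeta\|\le C\|\zeta\|_{L^2(-1,1)}$.

Now fix $\chi\in C_c^\infty(-2,2)$ with $\chi\ge0$ and $\chi=1$ on $[-1,1]$. By (a), $|P-\gamma|\le C$ on the support of $\chi$. When $n=1$, the choice $g=\chi$ in (\ref{weak}) gives $|d|\le C\|\zeta\|$. For any $n$, take $g=\chi\bar\varphi$. The first integral in (\ref{weak}) then differs from $\int\chi|\zeta|^2$ by at most $C\|\zeta\|Y$, and the other two terms are bounded by $C\|\zeta\|Y$. Therefore $\|\zeta\|^2\le C\int\chi|\zeta|^2\le C\|\zeta\|Y$, which proves (\ref{local}). Since $nY\le C\|\zeta\|$, it also follows that $n\le C$ if $\varphi\ne0$.

Suppose that the lemma is false. Then there are $\eta_j$-layers $Q_j$ with $\eta_j\to0$, parameters $(\lambda_j,\gamma_j)\in\RR$, integers $n_j$, and solutions $(\varphi_j,d_j)$ with $\|\zeta_j\|=1$ that violate (i) or (ii). Passing to a subsequence, we may assume that $n_j=n$, $(\lambda_j,\gamma_j)\to(\lambda,\gamma)$ and $d_j\to d$, and that $\varphi_j\to\varphi$ weakly in $H^2_{\rm loc}(\R)$ and strongly in $C^1_{\rm loc}(\R)$. The limit belongs to $H^2(\R)$, and is non-zero by (\ref{local}). As $Q_j\to\sgn$ in $L^2_{\rm loc}(\R)$, it satisfies (\ref{weak}) with $P=\lambda\sgn y$.

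If $n\ge2$ this contradicts Lemma \ref{sheet}(i). If $n=1$ then $|d-d_0(\lambda,\gamma)\varphi(0)|\ge\epsilon_0|\varphi(0)|$, which contradicts Lemma \ref{sheet}(ii).
\end{proof}

We fix this value of $\eta$ from now on. To pass to the nonlinear problem we use a winding number in place of a transversality condition, as in the topological approach to Hopf bifurcation (Alexander \& Yorke, 1978).

\begin{proposition}\label{Hopf}
Let $W\in H^2(\T)$ be real, with zero mean and $W(0)=1$. Suppose that for some $k$ and some $0<A\le1$ the function
$$
Q(y)=A^{-1}\big(W(y/k)-1\big)
$$
is an $\eta$-layer on $\T_k$. Then there is a $\Theta\in[6k/A,8k/A]$ such that {\rm(\ref{NS})}, with
$$
f=-\Theta\,(W''(x_2),0),
$$
has a non-constant periodic orbit with zero mean and period at most $4\pi/(k\Theta)$. The orbit is smooth if $W$ is smooth.
\end{proposition}

\begin{proof}
Let $X$ and $X'$ be the spaces of real elements with zero mean in $H^2(\T\times\T_k)$ and $H^{-2}(\T\times\T_k)$. Write $\phi=\sum_n\varphi_n(y)\e^{\i nx}$. For $\mu=(\lambda,\gamma)\in\RR$ and $P=\lambda Q$, define $\mathcal B_\mu:X\times\C\to X'\times\C$ by
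$$
\mathcal B_\mu(\phi,d)=\Big(\M\phi-(d\,\e^{\i x}+\bar d\,\e^{-\i x})\delta_0(y),\ \varphi_1(0)\Big).
$$
The operator $\M-\Delta^2$ is bounded from $X$ into $H^{-1}$. So $\mathcal B_\mu$ is a compact perturbation of the isomorphism $(\phi,d)\mapsto(\Delta^2\phi,d)$.

If $\mathcal B_\mu(\phi,d)=0$ then $\varphi_0''''=0$, so $\varphi_0=0$. Lemma \ref{layer} shows that $\varphi_n=0$ for all $n\ge1$, and since $\phi$ is real it follows that $\phi=0$ and $d=0$. By the Fredholm alternative $\mathcal B_\mu$ is invertible. Its inverse is continuous in $\mu$, and hence bounded on $\RR$.

The nonlinearity $\N(\phi)=\dv(\Delta\phi\,\nabla^\perp\phi)$ is a bounded quadratic map from $X$ to $X'$, because $H^1\subset L^4$. So for all sufficiently small $\tau\ge0$ the contraction mapping theorem gives a solution of
$$
\mathcal B_\mu(\phi,d)=(\tau\N(\phi),1)
$$
that depends continuously on $(\tau,\mu)$. Denote its second component by $d(\tau,\mu)$. By Lemma \ref{layer}(ii), $|d(0,\mu)-d_0(\mu)|<\epsilon_0$ on $\RR$, and by compactness the same is true of $d(\tau,\mu)$ for small $\tau$. Thus $d(\tau,\cdot)$ has non-zero winding number on $\partial\RR$, and must vanish at some $\mu\in\RR$. For this $\mu$,
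\begin{equation}\label{solved}
\M\phi=\tau\N(\phi),\qquad\varphi_1(0)=1.
\end{equation}

Since $\Delta\phi\,\nabla^\perp\phi\in L^{3/2}$, elliptic regularity gives $\phi\in W^{3,3/2}$. Then $\nabla\phi$ is bounded, and so $\phi\in H^3$. Iterating, $\phi$ is smooth if $Q$ is.

Fix a small $\tau>0$, so that $\tau\phi$ solves (\ref{wave}), and set $\Theta=\lambda k/A$ and $V=\Theta+k\gamma$. Then $\Theta W(x_2)-V=k(P(kx_2)-\gamma)$, and it follows from (\ref{wave}) that
$$
u(t,x)=\Theta\,(W(x_2),0)+\tau k\,(\nabla^\perp\phi)\big(k(x_1-Vt),kx_2\big)
$$
is a solution of (\ref{NS}) on $\T^2$ with the stated force. It has zero mean. We have $6\le\lambda\le8$ and $V\ge\Theta/2$. Because $\varphi_1\ne0$ the solution is not constant in time, and its period is $2\pi/(kV)\le4\pi/(k\Theta)$.
\end{proof}

It remains to choose the profile. Fix a smooth odd function $h:\R\to[-1,1]$ that vanishes near $0$, equals $1$ on $[\frac12,\infty)$, and satisfies $\|h-\sgn\|_{L^2(\R)}\le\eta/2$. Define
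$$
S_k(y)=h(ky)\cos(y/2),\qquad-\pi\le y\le\pi.
$$
The $2\pi$-periodic extension of $S_k$ coincides with $\cos(y/2)$ near $y=\pi$, so $S_k$ is a smooth odd function on $\T$, and
\begin{equation}\label{Sk}
|S_k|\le1,\qquad\|S_k''\|_{L^2(\T)}\le Ck^{3/2}.
\end{equation}
The magnified profile $S_k(y/k)=h(y)\cos(y/2k)$ converges locally uniformly to $h$ as $k\to\infty$, and its second derivative is at most $k^{-2}$ in modulus outside $(-\frac12,\frac12)$.

\begin{theorem}\label{Sharp}
There are absolute constants $C$ and $G_0$ such that, for every $G\ge G_0$, there is a smooth divergence-free force with zero mean and $\|f\|\le G$ for which {\rm(\ref{NS})} has a smooth non-constant periodic orbit with zero mean and period
$$
T\le CG^{-7/5}.
$$
\end{theorem}

\begin{proof}
Take $A=k^{-3/2}$ and $W(y)=\cos y+AS_k(y)$. Then
$$
Q(y)=S_k(y/k)+k^{3/2}\big(\cos(y/k)-1\big).
$$
The second term is bounded by $k^{-1/2}y^2/2$ and its second derivative by $k^{-1/2}$. So $Q$ is an $\eta$-layer for all large $k$, and Proposition \ref{Hopf} applies with $6k^{5/2}\le\Theta\le8k^{5/2}$. By (\ref{Sk}) the force satisfies $\|f\|\le C_2k^{5/2}$ for an absolute constant $C_2$, while the period is at most $Ck^{-7/2}$. Now let $k$ be the largest integer with $C_2k^{5/2}\le G$.
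\end{proof}

Theorems \ref{Main} and \ref{Sharp} together prove (\ref{new}). We make no claim that the orbits in Theorem \ref{Sharp} are stable.

\section{Some applications}\label{applications}

We end with two further consequences of these arguments.

\subsection{Eigenvalues of steady states}

The same power of $G$ governs all the neutral and unstable eigenvalues of a steady state, and in particular the frequency of any Hopf bifurcation.

\begin{theorem}
Let $U$ be a steady solution of {\rm(\ref{NS})} with zero mean. Suppose that
$$
zv=\Delta v-\Pi[(U\cdot\nabla)v+(v\cdot\nabla)U],\qquad{\rm Re}\,z\ge0,
$$
for some non-zero, complex, divergence-free $v\in H^2$ with zero mean. Then $|z|\le CG^{7/5}$. Conversely, for every large $G$ there is a smooth force with $\|f\|\le G$ and a steady solution that has a purely imaginary eigenvalue with $|z|\ge cG^{7/5}$.
\end{theorem}

\begin{proof}
We may assume that $z\ne0$. Set $\sigma=|z|$ and $D=\|\Delta v\|$. The bounds $\|\nabla\Omega\|\le G$ and (\ref{Ubounds}) still hold, and (\ref{mean}) holds with $F=\nabla\Omega+(f_2,-f_1)$. As in Lemma \ref{equations},
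$$
zv+(U\cdot\nabla)v=E,\qquad\|E\|\le D+\|(v\cdot\nabla)U\|,
$$
and
$$
D^2\le D^2+{\rm Re}\,z\,\|w\|^2=-{\rm Re}\int\bar w\,v\cdot\nabla\Omega\,\d x.
$$
Now repeat the proofs of Proposition \ref{first} and Theorem \ref{Main}, omitting the time averages and replacing $v_t$ by $zv$. Wirtinger's inequality becomes the identity $\sigma\|v\|_B=\|zv\|_B$. The bounds on $\sup_t\|\nabla v\|$ and the inequality $D\le G$ were needed only for the terms $(v\cdot\nabla)v$ and $\av{wv}$, which are now absent. We conclude that $G^{7/2}|z|^{-5/2}\ge c$.

For the converse, take the profile used in Theorem \ref{Sharp} and put $\tau=0$ in (\ref{solved}). Then $\varphi_1(kx_2)\e^{\i kx_1}$ is the stream function of an eigenfunction at $U=\Theta(W(x_2),0)$, with $z=-\i kV$ and $kV\ge3k^{7/2}$.
\end{proof}

\subsection{A fixed force and vanishing viscosity}

Suppose that the viscosity is $\nu$ and that the force is a fixed $f_0$ with $\|f_0\|=1$. Solutions are given by $\nu u(\nu t,x)$, where $u$ solves (\ref{NS}) with $f=Gf_0$ and $G=\nu^{-2}$. So Theorem \ref{Main} shows that all periods are at least $c\nu^{9/5}$, whereas (\ref{old}) gives $c\nu^3/|\log\nu|$ for small $\nu$.

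The shape of the force in Theorem \ref{Sharp} changes with $G$. By nesting infinitely many layers we can show that the exponent remains optimal for a single $f_0\in L^2$.

\begin{theorem}
Let $\Gamma$ be a positive function with $\Gamma(G)\to\infty$ as $G\to\infty$. There are a divergence-free $f_0$ with zero mean and $\|f_0\|=1$, and a sequence $G_j\to\infty$, such that {\rm(\ref{NS})} with $f=G_jf_0$ has a non-constant periodic orbit with zero mean and period at most $\Gamma(G_j)G_j^{-7/5}$.
\end{theorem}

\begin{proof}
For a small $\epsilon\in(0,\frac14]$ and integers $k_1<k_2<\cdots$ to be chosen, let
$$
W(y)=\cos y+\sum_{i\ge1}A_iS_{k_i}(y),\qquad A_i=\epsilon^ik_i^{-3/2}.
$$
By (\ref{Sk}), and since the sum is odd, $\sqrt\pi\le\|W''\|_{L^2(\T)}\le C$. Write
$$
Q_j(y):=A_j^{-1}\big(W(y/k_j)-1\big)=S_{k_j}(y/k_j)+A_j^{-1}W_j(y/k_j)+R_j(y),
$$
where
$$
W_j=\cos y-1+\sum_{i<j}A_iS_{k_i},\qquad R_j(y)=\sum_{i>j}\frac{A_i}{A_j}S_{k_i}(y/k_j).
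$$

Whatever the increasing sequence $(k_i)$, it follows from (\ref{Sk}) that $|R_j|\le2\epsilon$ and $\|R_j''\|_{L^2(\T_{k_j})}\le C\epsilon$. We fix $\epsilon$ so small that $\|R_j\|_{L^2(-1/\eta,1/\eta)}\le\eta/4$ and $\|R_j''\|_{L^2(\T_{k_j})}\le\eta/2$.

The function $W_j$ is smooth and depends only on $k_1,\dots,k_{j-1}$, and $W_j(0)=W_j'(0)=0$ because $h$ vanishes near $0$. The second derivative of $A_j^{-1}W_j(y/k_j)$ is bounded by $\epsilon^{-j}k_j^{-1/2}\|W_j''\|_{L^\infty}$. So if the $k_j$ are chosen successively and large enough, every $Q_j$ is an $\eta$-layer.

Let $f_0$ be $-(W''(x_2),0)$ divided by its norm. Proposition \ref{Hopf} gives a periodic orbit for the force $G_jf_0$, where $G_j$ is comparable to $\epsilon^{-j}k_j^{5/2}$, with period at most
$$
\frac{C}{k_jG_j}\le C\epsilon^{-2j/5}G_j^{-7/5}.
$$
Since $G_j\ge k_j$, it suffices to require also that $\Gamma(G)\ge C\epsilon^{-2j/5}$ for all $G\ge k_j$.
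\end{proof}

The force $f_0$ here is not smooth. We do not know the sharp exponent for a fixed smooth force.

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item J.C. Alexander \& J.A. Yorke (1978) Global bifurcations of periodic orbits. \emph{Amer. J. Math.} 100, 263--292.
\item G. Arioli \& H. Koch (2021) A Hopf bifurcation in the planar Navier--Stokes equations. \emph{J. Math. Fluid Mech.} 23; arXiv:2009.12762.
\item G.K. Batchelor (1956) On steady laminar flow with closed streamlines at large Reynolds number. \emph{J. Fluid Mech.} 1, 177--190.
\item J.B. van den Berg, M. Breden, J.-P. Lessard \& L. van Veen (2021) Spontaneous periodic orbits in the Navier--Stokes flow. \emph{J. Nonlinear Sci.} 31; arXiv:1902.00384.
\item D. Bian, E. Grenier \& M. Haragus (2025) Bifurcations of viscous shear flows in a strip. arXiv:2501.02202.
\item S. Busenberg, D. Fisher \& M. Martelli (1986) Better bounds for periodic solutions of differential equations in Banach spaces. \emph{Proc. Amer. Math. Soc.} 98, 376--378.
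\item M. Colombo, M. Dolce, R. Montalto \& P. Ventura (2025) Long-wave instability of periodic shear flows for the 2D Navier--Stokes equations. arXiv:2509.18070.
\item P. Constantin \& C. Foias (1988) \emph{Navier--Stokes Equations}. University of Chicago Press.
\item A. \'Cwiszewski \& W. Klinikowski (2020) Period estimates for autonomous evolution equations with Lipschitz nonlinearities. arXiv:2010.05829.
\item P.G. Drazin (1961) Discontinuous velocity profiles for the Orr--Sommerfeld equation. \emph{J. Fluid Mech.} 10, 571--583.
\item A. Kostianko, A. Ilyin, D. Stone \& S. Zelik (2025) Multi-vortices and lower bounds on the attractor dimensions for 2D Navier--Stokes equations. arXiv:2507.04645.
\item I. Kukavica (1994) An absence of a certain class of periodic solutions in the Navier--Stokes equations. \emph{J. Dynam. Differential Equations} 6, 175--183.
\item V.X. Liu (1993) A sharp lower bound for the Hausdorff dimension of the global attractors of the 2D Navier--Stokes equations. \emph{Comm. Math. Phys.} 158, 327--339.
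\item J.C. Robinson (2005) A topological delay embedding theorem for infinite-dimensional dynamical systems. \emph{Nonlinearity} 18, 2135--2143.
\item J.C. Robinson \& A. Vidal-L\'opez (2006) Minimal periods of semilinear evolution equations with Lipschitz nonlinearity. \emph{J. Differential Equations} 220, 396--406.
\item J.C. Robinson \& A. Vidal-L\'opez (2012) Minimal periods of semilinear evolution equations with Lipschitz nonlinearity revisited. arXiv:1212.5145.
\item T. Tatsumi \& K. Gotoh (1960) The stability of free boundary layers between two uniform streams. \emph{J. Fluid Mech.} 7, 433--441.
\item J.A. Yorke (1969) Periods of periodic solutions and the Lipschitz constant. \emph{Proc. Amer. Math. Soc.} 22, 509--512.
\end{list}

\end{document}
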